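\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,xcolor,hyperref}
\usepackage[noabbrev,capitalise]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\title{Shellability of Bruhat Order on Renner Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be the Renner monoid of a reductive monoid. We prove that every interval in the Bruhat order on $R$ is CL-shellable. This settles, in all types, the shellability problem that Putcha studied for single $W\times W$-orbits and that Can solved for the rook monoid. We also prove that every open interval is a PL ball or a PL sphere, and we extend both results to the Borel orbits in any normal equivariant embedding of a reductive group. Following Defant, we let the $0$-Hecke monoid act on order filters. We apply this action to filters defined by the weights of a one-parameter subgroup on tangent spaces, and we deduce that the minimal elements of each such filter have the same length.
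\end{abstract}

\maketitle

\section{Introduction}

\subsection{Renner Monoids}
A \dfn{reductive monoid} is an irreducible affine algebraic monoid $M$ over an algebraically closed field whose unit group $G$ is reductive. Fix a maximal torus and a Borel subgroup $T\subseteq B\subseteq G$, and let $(W,S)$ be the corresponding Coxeter system. The \dfn{Renner monoid} of $M$ is the finite monoid $R=\overline{N_G(T)}/T$. Write $\dot x$ for a representative of $x\in R$. Renner \cite{Ren86} proved that $M$ is the disjoint union of the orbits $O_x=B\dot xB$. Let $X_x$ be the closure of $O_x$. The \dfn{Bruhat order} on $R$ is defined by declaring that $x\leq y$ if $O_x\subseteq X_y$. The orbits are affine, so their boundaries have pure codimension $1$. Hence, $R$ is graded by $\ell(x)=\dim O_x$.

When $M=G$, this poset is the Bruhat order on $W$. When $G=T$, it is the face lattice of a rational polyhedral cone. When $M$ is the monoid of $n\times n$ matrices, $R$ is the \emph{rook monoid} of partial permutation matrices.

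\subsection{Lexicographic Shellability}
A finite bounded graded poset has a \dfn{recursive atom ordering} if it has length at most $1$ or if its atoms can be listed as $v_1,\ldots,v_k$ so that the following hold for each $j$:
\begin{enumerate}[(R1)]
\item the interval $[v_j,\hat 1]$ has a recursive atom ordering that begins with those of its atoms that cover some $v_i$ with $i<j$;
\item if $i<j$ and $v_i,v_j\leq z$, then some $z'\leq z$ covers both $v_j$ and an earlier atom.
\end{enumerate}
Bj\"orner and Wachs showed that such an ordering exists if and only if the poset is \dfn{CL-shellable} \cite[Theorem~3.2]{BW83}. In that case, the order complex is shellable and therefore Cohen--Macaulay.

Bruhat intervals in Coxeter groups are CL-shellable \cite{BW82}, and so are face lattices of polytopes \cite{BM,BW83}. Putcha \cite{Put} began the study of the corresponding problem for Renner monoids. He considered one $W\times W$-orbit at a time and showed that each is a retract of a lexicographically shellable poset. Can \cite{Can} proved that the whole rook monoid is EL-shellable. Chen and Dyer \cite{CD} identified the poset of $B\times B$-orbits in the wonderful compactification with an interval in the reversed Bruhat order of a larger Coxeter group, which shows that it is shellable. To our knowledge, the problem has remained open for general $M$. Our main result resolves it.

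\begin{theorem}\label{thm:main}
Let $R$ be the Renner monoid of a reductive monoid. Every closed interval in the Bruhat order on $R$ is CL-shellable.
\end{theorem}

We make no claim about the stronger property of EL-shellability.

\subsection{Balls and Spheres}
Our method also determines the topology and the M\"obius function of each interval.

\begin{theorem}\label{thm:ball}
Every interval of length $2$ in $R$ has at most $4$ elements. Let $[x,y]$ be an interval of length $m\geq 2$. If all of its subintervals of length $2$ have $4$ elements, then the order complex of $(x,y)$ is a PL sphere, and $\mu(x,y)=(-1)^m$. Otherwise, it is a PL ball, and $\mu(x,y)=0$.
\end{theorem}

An \dfn{equivariant embedding} of a complex connected reductive group $G$ is a normal $G\times G$-variety containing $G$ as a dense orbit.

\begin{corollary}\label{cor:embedding}
The conclusions of \cref{thm:main,thm:ball} hold for the closure order on the $B\times B$-orbits in any equivariant embedding of $G$.
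\end{corollary}

\subsection{The $0$-Hecke Action on Order Filters}
Let $V$ be the rational span of the characters of $T$, and let $C\subseteq V$ be the cone generated by the characters that extend to $\overline T$. The poset $R$ depends only on $(W,S)$ and $C$ \cite{PPR}. We therefore assume from now on that $M$ is normal and defined over $\mathbb C$. Fix a $W$-invariant inner product on $V$, and use it to identify $V$ with the space of rational cocharacters.

The idempotents $e_F$ of $\overline T$ are indexed by the faces $F$ of $C$. Each $x\in R$ has the form $we_F$ with $w\in W$, and we may identify $x$ with the restriction of $w$ to $F$. We write $F_x=F$, so $x$ is an isometry from the face $F_x$ to the face $xF_x$.

For $s\in S$, the elements $x$ and $sx$ are comparable. Let $\pi_s(x)$ be the smaller of the two, and let $\pi^s(x)$ be the larger. Defant \cite{Def} extended the action of the $0$-Hecke monoid on a Coxeter group to order filters. He used the extended action to decompose unions of subword complexes, under the hypothesis that the minimal elements of the relevant filters have equal lengths. We use the same operators on $R$: for an order filter $\F\subseteq R$, let $\tau_s(\F)$ be the order filter generated by $\pi_s(\F)$.

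We now define the filters to which we apply these operators. A pair $\nu=(\nu_1,\nu_2)\in V\times V$ gives the linear functional
\[\nu(q,p)=\ip{\nu_2}{p}-\ip{\nu_1}{q}\]
on $V\times V$. After scaling $\nu$ by a positive integer, it also gives the action $t\cdot m=\nu_1(t)^{-1}m\nu_2(t)$ of $\mathbb C^\times$ on $M$. We say $\nu$ is \dfn{centered} at $x$ if it vanishes on
\[\Gamma_x=\Span\{(xp,p):p\in F_x\}.\]
In this case, the action fixes $\dot x$.

\begin{definition}\label{def:main}
Suppose $\nu$ is centered at $x$. Let $\N(x,\nu)$ be the order filter of all $z\geq x$ such that $\mathbb C^\times$ has a negative weight on $T_{\dot x}X_z/T_{\dot x}O_x$, where $T_{\dot x}$ denotes the Zariski tangent space. We say $\nu$ is \dfn{admissible} at $x$ if $\ip{\nu_1}{\beta}\geq 0$ for every positive root $\beta$ orthogonal to $xF_x$ and $\ip{\nu_2}{\gamma}\geq 0$ for every positive root $\gamma$ orthogonal to $F_x$.
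\end{definition}

Write $s\nu=(s\nu_1,\nu_2)$, and let $\nabla(x)=\{z\in R:z\geq x\}$. The next result plays the role of the deletion lemma in \cite{Def}.

\begin{theorem}\label{thm:recursion}
Let $\nu$ be centered at $x$. Let $s\in S$ be such that $sx>x$, and let $\alpha$ be its simple root. Then
\[\N(x,\nu)=\begin{cases}
\tau_s(\N(sx,s\nu)) & \text{if }\ip{\nu_1}{\alpha}\geq 0\\
\tau_s(\N(sx,s\nu))\cup\nabla(sx) & \text{if }\ip{\nu_1}{\alpha}<0.
\end{cases}\]
\end{theorem}

This recursion leads to the following equidimensionality statement.

\begin{theorem}\label{thm:minimal}
If $\nu$ is admissible at $x$, then every minimal element of $\N(x,\nu)$ covers $x$.
\end{theorem}

To shell an interval, we move $\nu$ along a line and record the order in which the atoms enter $\N(x,\nu)$. This last step is modeled on the line shellings of Bruggesser and Mani \cite{BM} and on Dyer's reflection orders \cite{Dyer}. The $0$-Hecke action on individual Borel orbits goes back to Richardson and Springer \cite{RS}, and our use of attracting sets follows Bia\l ynicki-Birula \cite{BB} and Brion \cite{Brion}.

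\subsection{Outline}
\cref{sec:moves} describes some elementary relations in $R$. In \cref{sec:tangent}, we relate $\N(x,\nu)$ to attracting sets. We prove \cref{thm:recursion} in \cref{sec:recursion} and \cref{thm:minimal} in \cref{sec:minimal}. \cref{sec:shelling} contains the proofs of \cref{thm:main,thm:ball,cor:embedding}.

\section{Faces and Moves}\label{sec:moves}

Let $\Phi^+$ be the set of positive roots, and let $w_\circ$ be the long element of $W$. For a root $\beta$, let $t_\beta$ be its reflection and $U_\beta=\{u_\beta(c):c\in\mathbb C\}$ its root subgroup. We use the following known facts. The first three can be found in \cite{Ren05}.
\begin{enumerate}[(F1)]
\item We can realize $M$ as a closed submonoid of $\End(E)$ for a representation $E$ whose weights generate $C$. The idempotent $e_F$ is the projection onto the sum of the weight spaces $E_p$ with $p\in F$.
\item We have $G\dot xG=\bigcup_{y\in WxW}O_y$. If $x\leq y$, then $F_x$ is $W$-conjugate to a face of $F_y$.
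\item Each $W$-orbit of faces of $C$ contains exactly one face whose relative interior contains a dominant vector.
\item Every $X_x$ is normal \cite{HT}.
\end{enumerate}
Passing to the opposite monoid interchanges left and right multiplication and negates the set of positive roots. It replaces $(\nu_1,\nu_2)$ with $(-\nu_2,-\nu_1)$, and it preserves \cref{def:main}. Hence, each statement below has a \dfn{mirror image}.

We say a root $\beta$ is \dfn{parallel} to a face $F$ if $\ip{\beta}{\cdot}$ takes both signs on $F$.

\begin{lemma}\label{lem:faces}
Let $\beta$ be a root, and let $F$ be a face of $C$. If $\beta$ is parallel to $F$, then $t_\beta F=F$, $\beta\in\Span F$, and $U_\beta$ commutes with $e_F$. If $\ip{\beta}{\cdot}\geq0$ on $F$, then $\beta\notin\Span F$ and $U_\beta e_F=\{e_F\}=e_FU_{-\beta}$.
\end{lemma}
\begin{proof}
In the first case, $t_\beta$ fixes a point in the relative interior of $F$. Thus, $t_\beta F=F$ and $\beta\in\Span F$. Since $F=C\cap\Span F$, adding a multiple of $\beta$ to a weight cannot move it into or out of $F$, so $U_\beta$ commutes with $e_F$.

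In the second case, suppose $p\in F$ and $p+k\beta\in C$ for some $k>0$. Then $p$ is interior to the segment from $p+k\beta$ to $t_\beta(p+k\beta)$, so both endpoints lie in $F$. This is impossible because $\beta$ is negative on the second endpoint. Both assertions follow.
\end{proof}

For each face $F$, choose a point $g_F$ in its relative interior that pairs positively with all positive roots parallel to $F$. This is possible because the reflections in those roots preserve $F$. A root is orthogonal to $g_F$ if and only if it is orthogonal to $F$. We abbreviate $g_{F_x}$ to $g_x$.

\begin{lemma}\label{lem:sign}
Let $x\in R$ and $\beta\in\Phi^+$.
\begin{enumerate}[(i)]
\item We have $t_\beta x>x$, $t_\beta x=x$, or $t_\beta x<x$ according as $\ip{\beta}{xg_x}$ is positive, zero, or negative. In the first case, $U_\beta\dot x\subseteq\dot xB$, and $u_{-\beta}(c)\dot x\in O_{t_\beta x}$ for all $c\neq0$.
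\item If $\beta$ is not parallel to $F_x$, then $xt_\beta>x$, $xt_\beta=x$, or $xt_\beta<x$ according as $\ip{\beta}{g_x}$ is negative, zero, or positive. If $\beta$ is parallel to $F_x$, then $xt_\beta=t_{x\beta}x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $\ip{\beta}{xg_x}>0$. If $\beta$ is not parallel to $xF_x$, then $U_\beta$ fixes $\dot x$ by \cref{lem:faces}. Otherwise, $\gamma=x^{-1}\beta$ is a positive root, and $U_\beta\dot x=\dot xU_\gamma$. For $c\neq0$, we have $u_{-\beta}(c)\in U_\beta\dot t_\beta TU_\beta$, so $u_{-\beta}(c)\dot x\in O_{t_\beta x}$. Letting $c\to0$ gives $x<t_\beta x$. The negative case follows by applying this to $t_\beta x$. In the zero case, $t_\beta$ fixes $xF_x$ pointwise. The first part of (ii) is the mirror image of the nonparallel case of (i), and the second part is clear.
\end{proof}

Let $s\in S$, and let $P_s=B\cup B\dot sB$. If $sx>x$, then \cref{lem:sign} shows that $B\dot sB\cdot O_x=O_{sx}$. Hence, $\ell(sx)=\ell(x)+1$. For every $z\in R$, we have $P_sO_z=O_z\cup O_{sz}$ and $P_sX_z=X_{\pi^s(z)}$. It follows that $\pi_s$ and $\pi^s$ are order-preserving and that
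\begin{equation}\label{eq:lifting}
\pi_s(x)\leq z\quad\text{if and only if}\quad x\leq\pi^s(z).
\end{equation}
In particular,
\begin{equation}\label{eq:tau}
\tau_s(\F)=\{z\in R:\pi^s(z)\in\F\}.
\end{equation}

We say $z$ \dfn{extends} $x$ if $F_x\subseteq F_z$ and $z$ restricts to $x$ on $F_x$. In this case, $x\leq z$ because $\dot ze_{F_x}$ lies in the closure of $\dot zT$.

\begin{definition}
A \dfn{move} from $x$ is an element $z>x$ of one of the following kinds. Each move has a \dfn{direction} $a_z\in V\times V$.
\begin{itemize}
\item A \dfn{left move} is $z=t_\beta x$ with $\beta\in\Phi^+$. Its direction is $(-\beta,0)$.
\item A \dfn{right move} is $z=xt_\gamma$ with $\gamma\in\Phi^+$. Its direction is $(0,\gamma)$.
\item A \dfn{face move} is an extension $z$ of $x$ with $\dim F_z=\dim F_x+1$. Its direction is $(zp,p)$, where $p\in F_z\setminus F_x$.
\end{itemize}
If $\nu$ is centered at $x$, then we call the move \dfn{negative} if $\nu(a_z)<0$ and \dfn{null} if $\nu(a_z)=0$.
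\end{definition}

A right move is also a left move exactly when $\gamma$ is parallel to $F_x$, and then the two directions are congruent modulo $\Gamma_x$. Thus, $a_z$ is well defined modulo $\Gamma_x$ and positive scaling. We call a right move \dfn{proper} if $\gamma$ is not parallel to $F_x$.

\begin{lemma}\label{lem:transport}
Let $s\in S$ be such that $sx>x$. The map $z\mapsto sz$ is a bijection from the moves from $x$ other than $sx$ to the moves from $sx$. If $\nu$ is centered at $x$, then $z$ is negative (respectively, null) for $\nu$ if and only if $sz$ is negative (respectively, null) for $s\nu$. Moreover, $\nu$ is admissible at $x$ if and only if $s\nu$ is admissible at $sx$.
\end{lemma}
\begin{proof}
The reflection $s$ permutes the positive roots other than its own root $\alpha$, and $\alpha$ is not orthogonal to $xF_x$. Together with \cref{lem:sign}, this handles left moves and admissibility. The roots giving proper right moves depend only on $F_x=F_{sx}$, and the assertion for face moves is clear. In each case, a direction $(q,p)$ is replaced with $(sq,p)$.
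\end{proof}

\section{Tangent Weights}\label{sec:tangent}

Throughout this section, $\nu$ is centered at $x$. The action of $\mathbb C^\times$ extends linearly to $A=\End(E)$, where it has weight $\nu(q,p)$ on $\operatorname{Hom}(E_p,E_q)$. Let $A_{<0}$ and $A_{\geq 0}$ be the sums of the weight spaces with negative and nonnegative weights. The closed set
\[M^+=M\cap A_{\geq0}\]
consists of the points $m\in M$ for which $\lim_{t\to0}t\cdot m$ exists.

The group $\mathbb C^\times$ acts through $T\times T$, so it acts on $G\times G$ by conjugation. Its weights on $U_\beta\times1$ and $1\times U_\beta$ are $-\ip{\nu_1}{\beta}$ and $-\ip{\nu_2}{\beta}$. Root subgroups of nonnegative weight preserve $M^+$. Let $H=B\times B$, and let $H^\nu$ be the connected group generated by $T\times T$ and the root subgroups of $H$ of weight $0$.

Let $d=d(x,\nu)$ be the dimension of $T_{\dot x}O_x\cap A_{<0}$. An element $z\geq x$ lies outside $\N(x,\nu)$ exactly when $T_{\dot x}X_z\cap A_{<0}$ also has dimension $d$. Choose root subgroups $u_1,\ldots,u_d$ of $H$ of negative weight whose tangent vectors at $\dot x$ form a basis of $T_{\dot x}O_x\cap A_{<0}$, and define
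\[\psi(c,m)=u_1(c_1)\cdots u_d(c_d)\,m\qquad\text{for }c\in\mathbb C^d\text{ and }m\in M.\]

\begin{lemma}\label{lem:criterion}
Let $z\geq x$. We have $z\notin\N(x,\nu)$ if and only if there is an irreducible closed set $Z\subseteq X_z\cap M^+$ with $\dot x\in Z$ and $\dim Z\geq\ell(z)-d$. Every such $Z$ has dimension exactly $\ell(z)-d$ and meets $O_z$.
\end{lemma}
\begin{proof}
Suppose $Z$ exists. Since $T_{\dot x}Z\subseteq A_{\geq0}$, the map $\psi\colon\mathbb C^d\times Z\to X_z$ has injective differential at $(0,\dot x)$. It therefore induces a surjection of completed local rings. By (F4), the completed local ring of $X_z$ is a domain, and it has dimension $\ell(z)\leq d+\dim Z$. Thus, the surjection is an isomorphism. Comparing dimensions and tangent spaces shows that $\dim Z=\ell(z)-d$ and $z\notin\N(x,\nu)$. Since $\psi$ is dominant, $Z$ meets $O_z$.

Conversely, suppose $z\notin\N(x,\nu)$. Let $\mathfrak m$ be the maximal ideal of $\dot x$ in $\mathbb C[X_z]$. Say a function $f$ has degree $k$ if $f(t\cdot m)=t^kf(m)$. Choose homogeneous functions that give a basis of $\mathfrak m/\mathfrak m^2$. Exactly $d$ of them, say $f_1,\ldots,f_d$, have negative degree. Modulo any power of $\mathfrak m$, a function of negative degree is a homogeneous polynomial in the chosen functions, and each monomial in this polynomial involves some $f_i$. By Krull's intersection theorem, every function of negative degree belongs to the ideal $(f_1,\ldots,f_d)$ of the local ring. Hence, $X_z\cap M^+$ is cut out near $\dot x$ by $d$ equations, and we can take $Z$ to be one of its components through $\dot x$.
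\end{proof}

\begin{lemma}\label{lem:moves}
Let $z$ be a move from $x$. If $z$ is negative, then $z\in\N(x,\nu)$. If $z$ is null, then $\nu$ is centered at $z$, and $\dot x$ lies in the closure of $H^\nu\dot z$.
\end{lemma}
\begin{proof}
By symmetry, we need only consider left moves and face moves. In both cases, there is a curve in $O_z$ that tends to $\dot x$. For $z=t_\beta x$, it is $c\mapsto u_{-\beta}(c)\dot x$. For a face move, it is $c\mapsto\dot zf(c)$, where $f$ is a cocharacter that is nonnegative on $C$ and vanishes exactly on $F_x$; here we take $\dot x=\dot ze_{F_x}$.

If $z$ is negative, then the curve lies in $Y=X_z\cap(\dot x+A_{<0})$. The set $Y$ also contains $\psi(\mathbb C^d,\dot x)$, which is a $d$-dimensional subset of $O_x$. If $z\notin\N(x,\nu)$, then $\dim T_{\dot x}Y\leq d$. This forces $Y$ to be smooth of dimension $d$ at $\dot x$, so $Y\subseteq X_x$ near $\dot x$. This contradicts the existence of the curve.

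If $z$ is null, then $\nu$ vanishes on $\Gamma_z\subseteq\Gamma_x+\mathbb Qa_z$. The curve lies in $H^\nu\dot z$. For a face move, this is clear. For a left move, the root subgroups used in the proof of \cref{lem:sign} have weight $0$.
\end{proof}

\begin{lemma}\label{lem:null}
If $v$ is a null move from $x$ that covers $x$, then $\N(x,\nu)\cap\nabla(v)=\N(v,\nu)$.
\end{lemma}
\begin{proof}
Let $Y$ be the closure of $H^\nu\dot v$. It is irreducible and pointwise fixed by $\mathbb C^\times$, and it contains $\dot x$. For $m\in Y$, the tangent space of $Hm$ at $m$ splits into a negative part, a zero part, and a positive part. Each is the image of the corresponding part of the Lie algebra of $H$, so its dimension cannot increase as we pass from $\dot v$ to $\dot x$. The dimension of the zero part is $\dim H^\nu m$, which strictly decreases. Because $\ell(v)=\ell(x)+1$, we conclude that $d(v,\nu)=d(x,\nu)$.

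Now let $z\geq v$. The dimension of $T_mX_z\cap A_{<0}$ is upper semicontinuous on $Y$ and constant on $H^\nu\dot v$. Hence, $z\in\N(v,\nu)$ implies $z\in\N(x,\nu)$. If $z\notin\N(v,\nu)$, then \cref{lem:criterion} gives a component $Z$ of $X_z\cap M^+$ through $\dot v$ of dimension $\ell(z)-d$. The connected group $H^\nu$ preserves $Z$, so $\dot x\in Z$. Another application of \cref{lem:criterion} shows that $z\notin\N(x,\nu)$.
\end{proof}

\section{The $0$-Hecke Recursion}\label{sec:recursion}

\begin{proof}[Proof of \cref{thm:recursion}]
Let $d=d(x,\nu)$, and let $M^+$ be the set associated with $\nu$. Left multiplication by $\dot s$ intertwines the actions defined by $\nu$ and $s\nu$. Since $U_\alpha\dot x\subseteq\dot xB$ and $\ell(sx)=\ell(x)+1$, we have
\begin{equation}\label{eq:tangent}
T_{\dot x}(\dot s^{-1}O_{sx})=T_{\dot x}O_x\oplus T_{\dot x}(U_{-\alpha}\dot x).
\end{equation}
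The last summand is a line of weight $\ip{\nu_1}{\alpha}$. By \eqref{eq:lifting} and \eqref{eq:tau}, both sides of the desired identity are contained in $\nabla(x)$, so fix $z\geq x$.

First, assume $\ip{\nu_1}{\alpha}\geq0$. By \eqref{eq:tangent}, we have $d(sx,s\nu)=d$. The variety $X_{\pi^s(z)}$ is stable under $\dot s$, so $\pi^s(z)$ belongs to $\N(sx,s\nu)$ if and only if it belongs to $\N(x,\nu)$. It remains to prove that if $sz>z$ and $z\notin\N(x,\nu)$, then $sz\notin\N(x,\nu)$. Take $Z\subseteq X_z\cap M^+$ as in \cref{lem:criterion}. The closure of $U_{-\alpha}Z$ is irreducible and lies in $X_{sz}\cap M^+$. It meets $O_{sz}$ because $Z$ meets $O_z$. Its dimension is therefore at least $\dim Z+1=\ell(sz)-d$, and \cref{lem:criterion} applies.

Next, assume $\ip{\nu_1}{\alpha}<0$, so $d(sx,s\nu)=d+1$. The move $sx$ is negative, so $\nabla(sx)\subseteq\N(x,\nu)$ by \cref{lem:moves}. Suppose $z\not\geq sx$. Then $sz>z$ by \eqref{eq:lifting}. By \cref{lem:criterion}, we have $sz\notin\N(sx,s\nu)$ if and only if $X_{sz}\cap M^+$ contains an irreducible closed set $Z$ through $\dot x$ of dimension at least
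\[\ell(sz)-(d+1)=\ell(z)-d.\]
To see that this is equivalent to $z\notin\N(x,\nu)$, it suffices to show that every such $Z$ lies in $X_z$.

We have $X_{sz}=X_z\cup U_\alpha\dot sX_z$. Thus, each $m\in Z\setminus X_z$ can be written as $u_\alpha(c)m'$ with $m'\in\dot sX_z$. The set $\dot sX_z$ is closed and $\mathbb C^\times$-stable, and $U_\alpha\times 1$ has positive weight. Therefore,
\[\lim_{t\to0}t\cdot m=\lim_{t\to0}t\cdot m'\in\dot sX_z.\]
The limit map is continuous on $M^+$ and fixes $\dot x$. If $Z\setminus X_z$ were nonempty, then it would be dense in $Z$, and we would find that $\dot x\in\dot sX_z$. This contradicts $z\not\geq sx$.
\end{proof}

\section{Minimal Elements}\label{sec:minimal}

We will prove \cref{thm:minimal} by downward induction on $\ell(x)$. Applying $\tau_s$ to a filter generated by covers of $sx$ can produce generators of length $\ell(x)+2$. The following lemma will show that those generators are redundant.

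\begin{lemma}\label{lem:descent}
Let $\nu$ be admissible at $x$. Let $s=t_\alpha\in S$ be such that $sx>x$ and $\ip{\nu_1}{\alpha}\geq0$. Assume that $g_x$ is dominant or that $\alpha$ is not parallel to $xF_x$. If $z$ is a negative move from $x$ with $sz\leq z$, then there is a negative move $z'$ from $x$ with $z'<sz$.
\end{lemma}
\begin{proof}
We first rule out proper right moves. If $g_x$ is dominant, then there are none by \cref{lem:sign}. If $\alpha$ is not parallel to $xF_x$ and $z$ is a right move, then $zF_z=xF_x$, so $sz>z$.

Suppose $z$ is a face move. Since $\ip{\alpha}{xg_x}>0\geq\ip{\alpha}{zg_z}$, the root $\alpha$ is parallel to $zF_z$, and $\gamma=-z^{-1}\alpha$ is a positive root. If $\gamma$ were parallel to $F_x$, then we would have $\ip{\gamma}{g_x}>0$. However, $\ip{\gamma}{g_x}=-\ip{\alpha}{xg_x}<0$. Hence, $z'=xt_\gamma$ is a proper right move. The point $t_\gamma g_x$ lies in $F_z\setminus F_x$, so we may take $a_z=(z\gamma,\gamma)=(-\alpha,\gamma)$. Consequently, $\ip{\nu_1}{\alpha}+\ip{\nu_2}{\gamma}<0$, which shows that $z'$ is negative. Finally, $sz=zt_\gamma$ properly extends $z'$.

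Now suppose $z=t_\beta x$, and let $p=xg_x$. We have
\[\ip{\alpha}{p}>0,\qquad\ip{\beta}{p}>0,\qquad\ip{\alpha}{t_\beta p}\leq0,\qquad\ip{\nu_1}{\beta}<0.\]
Thus, $\beta\neq\alpha$, and the angle $\theta$ between $\alpha$ and $\beta$ is acute. Let $\beta_0=\alpha$, $\beta_1=\beta$, and $\beta_{i+1}=-t_{\beta_i}\beta_{i-1}$. The root $\beta_i$ lies at angle $i\theta$ from $\alpha$ in the plane spanned by $\alpha$ and $\beta$, and $t_{\beta_{i-1}}t_{\beta_i}=st_\beta$. If $\theta\leq i\theta<\pi$, then $\beta_i=b\beta-a\alpha$ with $b>0$ and $a\geq0$. In this case, $\beta_i$ is a positive root because $\alpha$ is simple, and $\ip{\nu_1}{\beta_i}<0$.

As a vector in this plane rotates away from $\alpha$, its pairing with $p$ first vanishes at some angle $\varphi<\pi$. We have $\varphi\geq2\theta$ because $\ip{\beta_2}{p}\geq0$. The angle $\varphi$ is not a multiple of $\theta$, since otherwise some positive root orthogonal to $xF_x$ would pair negatively with $\nu_1$. Choose $j\geq2$ with $j\theta<\varphi<(j+1)\theta$. Then $z'=t_{\beta_j}x$ is a negative move, and
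\[\ip{\beta_{j-1}}{t_{\beta_j}p}=-\ip{\beta_{j+1}}{p}>0.\]
By \cref{lem:sign}, we have $z'<t_{\beta_{j-1}}z'=sz$.
\end{proof}

The next lemma is the base of the induction.

\begin{lemma}\label{lem:base}
Suppose $g_x$ is dominant and $sx\leq x$ for all $s\in S$. Then every $z\geq x$ extends $x$. If $\nu$ is admissible at $x$, then every element of $\N(x,\nu)$ lies above a negative move that covers $x$.
\end{lemma}
\begin{proof}
Let $F=F_x$. Let $L$ be the standard Levi subgroup whose roots are those orthogonal to $F$, and let $L'=\dot w_\circ L\dot w_\circ^{-1}$. The Weyl group $W_L$ is both the stabilizer of $g_x$ and the pointwise stabilizer of $F$. Since $xg_x$ is antidominant, $x$ is the restriction of $w_\circ$ to $F$.

Let $\lambda\in F$ be a dominant weight. Since $M$ is normal, the irreducible representation of highest weight $\lambda$ extends to $M$. Its matrix coefficient from the highest weight to the lowest weight is a $B\times B$-semi-invariant function on $M$. This function is nonzero at $\dot z$ if and only if $\lambda\in F_z$ and $z\lambda=w_\circ\lambda$. It is nonzero at $\dot x$, so it is nonzero at $\dot z$ for every $z\geq x$. The dominant vectors in $F$ contain a neighborhood of $g_x$ in $F$, so every $z\geq x$ extends $x$.

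Now fix $z\geq x$. All elements of $W_{L'}zW_L$ extend $x$. We consider two cases.

\medskip
\noindent\textbf{Case 1.} Suppose $\nu(yp,p)<0$ for some $y\in W_{L'}zW_L$ and $p\in F_y$. Since $\nu$ vanishes on $\Gamma_x$, some restriction of $y$ is a negative face move from $x$. Let $v$ be minimal among the negative face moves below $y$.

Let $s=t_\alpha$ be a simple reflection in $W_{L'}$. The root $\alpha$ is orthogonal to the facet $xF$ of $vF_v$, so it is not parallel to $vF_v$. If $sv<v$, then $\alpha$ is nonpositive on $vF_v$. Admissibility then gives $\nu(svp,p)\leq\nu(vp,p)$ for all $p\in F_v$, so $sv$ is a negative face move. This contradicts the choice of $v$. Thus, $sv\geq v$, and $\nabla(v)$ is stable under $s$ by \eqref{eq:lifting}. Together with the mirror image of this argument, this shows that $\nabla(v)$ is stable under $W_{L'}\times W_L$. In particular, $z\geq v$.

We claim that $v$ covers $x$. Suppose $x<v'\leq v$. Since $v'$ properly extends $x$, (F2) implies that $F_{v'}$ and $F_v$ are $W$-conjugate. Let $p$ lie in the relative interior of $F_v$, and choose $a\in W_L$ so that $ap$ is dominant for $L$. For small $\varepsilon>0$, the point $g_x+\varepsilon ap$ is dominant and lies in the relative interior of $aF_v$. The same argument applies to $v'$, so $F_v$ and $F_{v'}$ are $W_L$-conjugate by (F3). Both $v$ and $v'$ are restrictions of elements of $w_\circ W_L$. Hence, $v'\in W_{L'}vW_L\subseteq\nabla(v)$, which proves the claim.

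\medskip
\noindent\textbf{Case 2.} Suppose $\nu(yp,p)\geq0$ for all $y\in W_{L'}zW_L$ and $p\in F_y$. We will show that $z\notin\N(x,\nu)$. Each $\dot y$ lies in $M^+$. Let $B^-$ be the opposite Borel subgroup. The element $\dot w_\circ^{-1}\dot z$ lies in the reductive monoid $\overline L$, and Renner's decomposition of $\overline L$ gives
\[L'\dot zL=\bigcup_{y\in W_{L'}zW_L}(B^-\cap L')\,\dot y\,(B^-\cap L).\]
By admissibility, $(B^-\cap L')\times(B^-\cap L)$ preserves $M^+$. Therefore, $L'\dot zL\subseteq M^+$.

Consider the root subgroups of $H$ that are not contained in $L'\times L$. Let $H_-$ and $H_+$ be the groups generated by those of negative and nonnegative weight, respectively. Then $H=H_-H_+(H\cap(L'\times L))$. The closure $Z$ of $H_+(H\cap(L'\times L))\dot z$ is an irreducible subset of $X_z\cap M^+$. It contains $\dot x$, and $\dim Z\geq\ell(z)-\dim H_-$.

By \cref{lem:criterion}, it remains to show that $\dim H_-\leq d(x,\nu)$. For this, it suffices to check that the root subgroups under consideration have linearly independent tangent vectors at $\dot x$. These vectors are nonzero because the left roots pair negatively with $xg_x$ and the right roots pair positively with $g_x$. The vector from $U_\beta\times1$ is supported on the blocks $\operatorname{Hom}(E_p,E_q)$ with $(q,p)\in(\beta,0)+\Gamma_x$. The vector from $1\times U_\gamma$ is supported on those with $(q,p)\in(0,-\gamma)+\Gamma_x$. Two of these cosets could coincide only if $\beta=x\gamma=w_\circ\gamma$, which is impossible for positive roots.
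\end{proof}

\cref{thm:minimal} is a consequence of part (ii) of the following more precise result.

\begin{proposition}\label{prop:minimal}
Let $\nu$ be admissible at $x$.
\begin{enumerate}[(i)]
\item Every element covering $x$ is a move from $x$.
\item The order filter $\N(x,\nu)$ is generated by the negative moves that cover $x$.
\item If $v$ is a null move that covers $x$, then $\nu$ is admissible at $v$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use downward induction on $\ell(x)$. Negative moves belong to $\N(x,\nu)$ by \cref{lem:moves}, so only one containment in (ii) requires proof.

Suppose $x$ satisfies the hypotheses of \cref{lem:base}. That lemma gives (ii). It also shows that every cover of $x$ extends $x$ and is therefore a face move. This gives (i) and (iii).

Otherwise, there are two possibilities. If $g_x$ is dominant, then $sx>x$ for some $s\in S$. If $g_x$ is not dominant, then some simple root $\alpha$ satisfies $\ip{\alpha}{g_x}<0$; this root is not parallel to $F_x$, and $xt_\alpha>x$. After passing to the mirror image in the second case, we may assume that $s=t_\alpha\in S$ satisfies $sx>x$ and that $g_x$ is dominant or $\alpha$ is not parallel to $xF_x$. By \cref{lem:transport}, the induction hypothesis applies to $sx$ and $s\nu$.

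The cover $sx$ is a move. If it is null, then $s\nu=\nu$, so $\nu$ is admissible at $sx$. Let $v$ be any other cover of $x$. By \eqref{eq:lifting}, we have $sv>v$, and $sv$ covers $sx$. Hence, (i) and (iii) for $v$ follow from induction and \cref{lem:transport}.

To prove (ii), let $z\in\N(x,\nu)$. If $\ip{\nu_1}{\alpha}<0$ and $z\geq sx$, then we are done. Assume this is not the case. By \cref{thm:recursion} and induction, there is a negative move $v$ from $sx$ that covers $sx$ and satisfies $\pi_s(v)\leq z$. By \cref{lem:transport}, $sv$ is a negative move from $x$. If $sv<v$, then $sv$ covers $x$ and lies below $z$. If $sv\geq v$, then $z\geq v>sx$, so $\ip{\nu_1}{\alpha}\geq0$. Applying \cref{lem:descent} to the move $sv$, we obtain a negative move $z'$ with $x<z'<v\leq z$. Since $\ell(v)=\ell(x)+2$, the element $z'$ covers $x$.
\end{proof}

\section{Shellings}\label{sec:shelling}

We begin by finding a line along which to move $\nu$.

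\begin{lemma}\label{lem:sweep}
Let $x\in R$. There is a pair $\rho$, centered at $x$, such that $\rho$ and $-\rho$ are both admissible and $\rho(a_z)>0$ for every move $z$ from $x$. The vectors $a_z/\rho(a_z)$ are pairwise distinct modulo $\Gamma_x$.
\end{lemma}
\begin{proof}
Write $x=we_F$ and $g=g_x$. Choose $f\in V$ that is nonnegative on $C$ and vanishes exactly on $F$. By averaging, we may assume $f$ is orthogonal to the roots orthogonal to $F$. Let
\[\rho=(xg-b\,wf,\ g+bf),\]
where $b$ is large. This pair is centered at $x$. Its entries are orthogonal to the roots appearing in the definition of admissibility, so $\pm\rho$ are admissible.

For a left move $t_\beta x$, we have $\ip{\beta}{xg}>0$. Since $t_\beta xg\in C$, we also have $\ip{wf}{\beta}\leq0$. Thus, $\ip{\rho_1}{\beta}>0$. For a proper right move $xt_\gamma$, we have $t_\gamma g\in C\setminus F$ and $\ip{\gamma}{g}<0$, so $\ip{f}{\gamma}>0$. Thus, $\ip{\rho_2}{\gamma}>0$ when $b$ is large. For a face move $z$ and $p\in F_z\setminus F$, we have $\ip{xg}{zp}=\ip{g}{p}$, so
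\[\rho(zp,p)=b\ip{f}{p}+b\ip{wf}{zp}>0.\]

For the last assertion, consider the subspace $\Gamma_x+\mathbb Qa_z$. For a face move, it equals $\Gamma_z$, which determines $z$. For a left move, it meets $V\times0$ in the line spanned by $(\beta,0)$, which again determines $z$; the mirror statement holds for a right move. Since $\Gamma_z$ meets $V\times0$ and $0\times V$ trivially, a face move cannot give the same subspace as a left or right move. If a left move and a right move give the same subspace, then $\beta$ is a multiple of $x\gamma$ with $\gamma\in\Span F$, so the two moves coincide.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
We prove the following statement by induction on $\ell(y)-\ell(x)$: if $x<y$ and $\nu$ is admissible at $x$, then $[x,y]$ has a recursive atom ordering that begins with the atoms in $\N(x,\nu)$. The theorem is the case $\nu=0$. There is nothing to prove if $y$ covers $x$.

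Let $\rho$ be as in \cref{lem:sweep}. By \cref{prop:minimal}, every cover $v$ of $x$ is a move, and $v\in\N(x,\nu)$ if and only if the number
\[r_v=\nu(a_v)/\rho(a_v)\]
is negative. Adding a small positive multiple of $\rho$ to $\nu$, we may assume that no $r_v$ is zero. The admissible pairs form a convex cone with nonempty interior in the space of centered pairs. Indeed, one obtains an interior point by taking $\nu_1$ and $\nu_2$ to be the sums of the positive roots orthogonal to $xF_x$ and $F_x$. By \cref{lem:sweep}, a small admissible perturbation of $\nu$ makes the numbers $r_v$ distinct. Neither modification changes the set of negative covers.

List the atoms of $[x,y]$ as $v_1,\ldots,v_k$ so that $r_{v_1}<\cdots<r_{v_k}$. Those in $\N(x,\nu)$ come first. Fix $j$, and let $\eta=\nu-r_{v_j}\rho$. This pair is admissible at $x$, the move $v_j$ is null for $\eta$, and $v_i$ is negative for $\eta$ exactly when $i<j$. By \cref{prop:minimal} and \cref{lem:null},
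\[[v_j,y]\cap\bigcup_{i<j}\nabla(v_i)=[v_j,y]\cap\N(x,\eta)=[v_j,y]\cap\N(v_j,\eta).\]
Moreover, $\eta$ is admissible at $v_j$ by \cref{prop:minimal}. Therefore, every minimal element of the displayed set covers $v_j$, which is condition (R2). The induction hypothesis, applied to $[v_j,y]$ and $\eta$, gives condition (R1).
\end{proof}

\begin{proof}[Proof of \cref{thm:ball}]
Suppose an interval $[x,y]$ of length $2$ has three atoms $v_1,v_2,v_3$. With $\nu$ and $r_v$ as in the preceding proof, we may assume that $r_{v_1}<r_{v_2}<r_{v_3}$. Let $\eta=\nu-r_{v_2}\rho$. Then $v_1$ is negative for $\eta$, and $v_3$ is negative for $-\eta$. \cref{lem:moves,lem:null}, which do not require admissibility, show that $y$ belongs to both $\N(v_2,\eta)$ and $\N(v_2,-\eta)$. Hence, $T_{\dot v_2}X_y/T_{\dot v_2}O_{v_2}$ has weights of both signs. However, $X_y$ is normal, so it is smooth along the codimension-$1$ orbit $O_{v_2}$. The quotient is thus $1$-dimensional, which is a contradiction.

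Now let $[x,y]$ be any interval of length at least $2$. The order complex of $(x,y)$ is pure and shellable by \cref{thm:main}, and we have just seen that each of its ridges lies in at most two facets. Such a complex is a PL sphere if every ridge lies in exactly two facets, and it is a PL ball otherwise \cite[Proposition~4.7.22]{OM}. The value of $\mu(x,y)$ is its reduced Euler characteristic.
\end{proof}

\begin{proof}[Proof of \cref{cor:embedding}]
Let $X$ be an equivariant embedding of $G$, and consider an interval in its poset of $B\times B$-orbits. By Sumihiro's theorem \cite{Sum}, the bottom orbit of the interval lies in a $G\times G$-stable quasi-projective open subset $X_0$ of $X$. Every orbit in the interval then lies in $X_0$, and $X_0$ is open in a projective equivariant embedding $\overline X$. The cone over $\overline X$ associated with an ample line bundle is a reductive monoid with zero \cite{Tim}. Its nonzero Borel double cosets correspond to the $B\times B$-orbits in $\overline X$, compatibly with closures. Hence, the given interval is isomorphic to an interval in a Renner monoid.
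\end{proof}

\section{AI Usage}
This article, including its proofs, was produced by a large language model. No step depends on a computer calculation. The arguments have not been checked by a human referee.

\end{document}
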